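\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dev}{dev}

\title{Singular Walls and Trivial Monodromy\\ for Type-Q ABS Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atkinson gave sufficient conditions for a configuration of singular edges to occur in a solution of a type-Q ABS equation. He also conjectured that an isolated singularity with trivial monodromy obeys the formal consequences of the equation and is a limit of non-singular solutions. For a staircase wall of singular edges we find a geometric condition which is both necessary and sufficient. For arbitrary singularities we determine all boundary data with trivial monodromy: they are the limits of boundary values of non-singular solutions on some quad-graph, whose combinatorics may differ from those of the given lattice. Both conjectures turn out to be false in general. For a closed wall they hold precisely when the wall is a diamond.
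\end{abstract}

\section{Introduction}

The aim of this work is to understand which singularities occur in solutions of the type-Q equations of Adler, Bobenko and Suris (ABS) \cite{abs1,abs2}, and which of them are limits of non-singular solutions. For generic data the theory is well developed. In particular the Cauchy problem on quad-graphs was analysed by Adler and Veselov \cite{av}, who exclude singular solutions from consideration. Singularities were related to the edge biquadratics in \cite{abs2}, and Atkinson \cite{atk} made the first global study. His theorem gives three sufficient conditions for a set of edges to be the singular set of a solution. Two of them are geometric. The third asks that the remaining equations should not be overdetermined, and has to be examined case by case. The same conditions are used in \cite{aj}.

Atkinson also defined the monodromy of an isolated singularity. He showed it to be trivial when the values on the boundary of the singular region satisfy the formal consequences of the equation, and when the solution is a limit of non-singular ones. He proposed the converse of each statement \cite[Section~3]{atk}, noting that the first can be proved for simple configurations. We know of no later treatment of these two conjectures.

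The first outcome of this paper concerns walls, the connected staircase configurations which include the crosses, diamonds and barriers of \cite{atk}. A wall is admissible if and only if it is a complete level curve of a function $F(n)+G(m)$ with unit steps (Theorem~\ref{T1}). For walls this replaces all three conditions by a single geometric one. The second outcome applies to every isolated singularity. Boundary data have trivial monodromy if and only if they satisfy the formal consequences of the equation on \emph{some} quad-graph with that boundary (Theorem~\ref{T2}). This proves the first conjecture when the characteristics carry distinct parameters, and on rectangles under an explicit open condition. Finally, both conjectures hold for diamonds, and both fail for every other admissible closed wall (Theorem~\ref{T4}). All of this is proved uniformly for Q1--Q4, with no genericity assumption on the parameters.

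The method is to study the Lax matrices of \cite{bs,nij} near the values of the spectral parameter at which they degenerate. It extends the use of matrix factorisation in \cite{av} to products in which cancellation occurs. We use the tree of lattices \cite{serre} and the known description of closed walks in it by planar matchings, see \cite{fkk}. Rhombic patterns also occur among the confined singularities of the discrete KdV equation \cite{um}.

\section{The class of equations and their Lax matrices}

\subsection{Basic definitions}

We consider functions $u:\bZ^2\to\bP^1=\bC\cup\{\infty\}$ satisfying
\begin{equation}\label{eq}
\cP_{\alpha,\beta}\big(u(n,m),u(n+1,m),u(n,m+1),u(n+1,m+1)\big)=0,
\end{equation}
with $\cP$ taken from Table~\ref{tab}. Polynomials are understood to be homogenised in each variable. Horizontal edges have label $\alpha$ and vertical edges have label $\beta$. We assume only that $g(\alpha)$, $g(\beta)$ and $g(\alpha-\beta)$ are finite and non-zero. The equation has the symmetries of the square,
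\begin{equation}\label{sym}
\cP_{\alpha,\beta}(x,y,y',z)=\cP_{\alpha,\beta}(y,x,z,y')=-\cP_{\beta,\alpha}(x,y',y,z).
\end{equation}

\begin{table}[t]\centering\small
\begin{tabular}{llll}
\hline
 & $\cP_{\alpha,\beta}(x,y,y',z)$ & $g(\alpha)$ & $h_\alpha(x,y)$\\
\hline
Q4 & $\sn\alpha\,(xy+y'z)-\sn\beta\,(xy'+yz)$ & $\sn\alpha$ & $x^2+y^2-2xy\cn\alpha\dn\alpha$\\
 & $\ -\sn(\alpha-\beta)[yy'+xz-k\sn\alpha\sn\beta\,(1+xyy'z)]$ & & $\ -k\sn^2\alpha\,(1+x^2y^2)$\\[2pt]
Q3$^\delta$ & $\sinh\alpha\,(xy+y'z)-\sinh\beta\,(xy'+yz)$ & $\sinh\alpha$ & $x^2+y^2-2xy\cosh\alpha$\\
 & $\ -\sinh(\alpha-\beta)[yy'+xz+\delta^2\sinh\alpha\sinh\beta]$ & & $\ +\delta^2\sinh^2\alpha$\\[2pt]
Q2 & $\alpha(x-y')(y-z)-\beta(x-y)(y'-z)$ & $\alpha$ & $(x-y)^2-2\alpha^2(x+y)$\\
 & $\ +\alpha\beta(\alpha-\beta)(x+y+y'+z-\alpha^2+\alpha\beta-\beta^2)$ & & $\ +\alpha^4$\\[2pt]
Q1$^\delta$ & $\alpha(x-y')(y-z)-\beta(x-y)(y'-z)+\delta^2\alpha\beta(\alpha-\beta)$ & $\alpha$ & $(x-y)^2-\delta^2\alpha^2$\\
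\hline
\end{tabular}
\caption{The type-Q polynomials and their biquadratics \cite{abs2}. Here $\delta\in\{0,1\}$, and $k\neq0,\pm1$ is the modulus of the Jacobi functions.}\label{tab}
\end{table}

An edge with label $\alpha$ and end values $x,y$ is \emph{singular} if $h_\alpha(x,y)=0$. For no $x\in\bP^1$ does $h_\alpha(x,\cdot)$ vanish identically; this is the defining property of type Q. A solution is \emph{non-singular} if it has no singular edge. A \emph{path} is a sequence of values $x_0,\dots,x_\ell$ with a label on each step. It need not come from a solution, and it is non-singular if all its edges are.

Regarding $v$ and $w$ as vectors of homogeneous coordinates, define the Lax matrix by
\[
\cP_{\alpha,\gamma}(x,y,v,w)=\det\big(L_\alpha(x,y;\gamma)\,v,\;w\big).
\]
It is meromorphic in the B\"acklund parameter $\gamma$, which we usually suppress, and holomorphic at $\gamma=\alpha,\beta$. From \eqref{sym} and Table~\ref{tab},
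\begin{equation}\label{det}
L_\alpha(y,x)=-\adj L_\alpha(x,y),\qquad \det L_\alpha(x,y)=-g(\gamma)g(\alpha-\gamma)h_\alpha(x,y).
\end{equation}
Thus on a non-singular edge $L_\alpha$ is invertible at $\gamma=\beta$, and its determinant has a simple zero at $\gamma=\alpha$. Since $\cP_{\alpha,\alpha}(x,y,v,w)=g(\alpha)(x-w)(y-v)$, on every edge
\begin{equation}\label{rank}
L_\alpha(x,y;\alpha)\ \text{has rank one, with kernel $y$ and image $x$.}
\end{equation}

\subsection{Singular edges}

The following local facts are from \cite{abs2,atk}.

\begin{lemma}\label{loc}
On a quadrilateral where \eqref{eq} holds:
\begin{enumerate}\itemsep=0pt
\item[(i)] if the equation holds for all values at one vertex, then the two edges which do not contain that vertex are singular;
\item[(ii)] if three edges are non-singular, then so is the fourth;
\item[(iii)] if exactly two edges are singular, then they meet at a vertex, called the \emph{pivot}, and the equation holds for all values at the opposite vertex.
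\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{det} the edge $xy$ is singular exactly when the bilinear form $\cP_{\alpha,\beta}(x,y,\cdot,\cdot)$ is a product of linear forms. This gives (i). If $xy$ is singular then one of the two factors vanishes on the solution, so the equation holds for all $z$ or for all $y'$. By (i) an adjacent edge is singular, and (ii) and (iii) follow.
\end{proof}

\begin{lemma}\label{col}
Let values be given on a vertical segment with non-singular edges. A value $s$ at one vertex of the adjacent segment extends uniquely to a solution on the quadrilaterals between them, and each new value is a M\"obius function of $s$. Apart from countably many $s$, all new edges are non-singular. The same holds for horizontal segments.
\end{lemma}

\begin{proof}
The new values are related by the invertible matrices $L_\beta(\cdot,\cdot;\alpha)$. Each new horizontal edge is singular for at most two values of $s$. The new vertical edges are then non-singular by Lemma~\ref{loc}(ii).
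\end{proof}

In particular a solution on a rectangle with non-singular boundary extends to $\bZ^2$ without further singular edges.

\subsection{The B\"acklund transformation}

We write $\doteq$ for equality up to a non-zero meromorphic factor.

\begin{lemma}\label{zc}
If $\cP_{\alpha,\beta}(x,y,y',z)=0$ and the two edges at $z$ are non-singular, then
\[
L_\beta(y,z)L_\alpha(x,y)\doteq L_\alpha(y',z)L_\beta(x,y').
\]
\end{lemma}

\begin{proof}
Such quadrilaterals are parameterised by a Zariski open set of triples $(y,y',z)$, because $x=L_\alpha(z,y';\beta)y$. For generic triples the statement is consistency on the cube \cite{abs1,abs2}. Linear dependence of the two sides persists by continuity. Neither side is zero, since each is an invertible matrix times a non-zero one.
\end{proof}

A \emph{section} is a holomorphic map $v:\bC\to\bP^1$ of the variable $\gamma$, that is, a line over the field of meromorphic functions. The Lax matrices transport sections along non-singular paths. By Lemma~\ref{zc} the result is unchanged when the path is moved across a non-singular quadrilateral. On a singular edge $L_\alpha(x,y)$ has rank one, so its kernel is a section $\kappa_{xy}$. Its image is $\kappa_{yx}$ by \eqref{det}, and $\kappa_{xy}(\alpha)=y$ by \eqref{rank}.

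\begin{lemma}\label{ker}
\begin{enumerate}\itemsep=0pt
\item[(i)] If a quadrilateral $(x,y,y',z)$ has exactly two singular edges and pivot $x$, then $\kappa_{xy}=\kappa_{xy'}$, and $\kappa_{yx}$ is transported to $\kappa_{y'x}$ along $y,z,y'$.
\item[(ii)] Let $xy$ be a singular edge with label $\alpha$, and put $y'=\kappa_{xy}(\beta)$. Then $\cP_{\alpha,\beta}(x,y,y',\cdot)\equiv0$, the edge $xy'$ with label $\beta$ is singular, and $\kappa_{xy'}=\kappa_{xy}$. The same holds with the labels exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compare kernels and images in Lemma~\ref{zc}. In (ii) we have $L_\alpha(x,y;\beta)y'=0$, so the equation holds for all $z$ and $xy'$ is singular. Choose $z$ so that the other two edges are non-singular, and apply (i).
\end{proof}

\section{Admissible walls}

\subsection{The height function}\label{sheight}

\begin{definition}
A \emph{wall} is a non-empty set $W$ of edges of $\bZ^2$ such that every quadrilateral contains either no edge of $W$ or exactly two adjacent ones, and any two edges of $W$ are linked by a chain of quadrilaterals of the second kind, consecutive ones sharing an edge of $W$. It is \emph{admissible} if it is the set of all singular edges of some solution of \eqref{eq}.
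\end{definition}

Joining the centres of quadrilaterals across the edges of $W$ gives a simple curve, either closed or infinite in both directions. The vertices, edges and quadrilaterals which do not meet this curve form two connected \emph{sides} $\Omega_-$ and $\Omega_+$. For a closed wall we take $\Omega_+$ to be the inside. One can \emph{follow the wall} within either side: at each quadrilateral of the wall one either stays at the pivot or goes round the two edges not in $W$. By the Jordan--Schoenflies theorem the sides are simply connected, except for the outside of a closed wall, whose fundamental group is generated by the loop following the wall.

Sections give a direction to non-singular edges in the following way.

\begin{lemma}\label{asc}
Let $v_x$ be transported to $v_y$ along a non-singular edge $xy$ with label $\alpha$. Then exactly one of the equalities $v_x(\alpha)=y$ and $v_y(\alpha)=x$ holds. In the first case we say that the step from $x$ to $y$ \emph{ascends}, and in the second that it \emph{descends}. Parallel steps on a non-singular quadrilateral are of the same kind.
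\end{lemma}

\begin{proof}
If $v_x(\alpha)\ne y$ then $v_y(\alpha)=x$ by \eqref{rank}. If both equalities held, then a factor $\gamma-\alpha$ would appear on transporting a non-vanishing vector from $x$ to $y$, and another on transporting it back. By \eqref{det}, $\det L_\alpha$ would have a double zero at $\alpha$, which is false. On a non-singular quadrilateral $(x,y,y',z)$ the invertible matrix $L_\beta(x,y';\alpha)$ sends $y$ to $z$ and $v_x(\alpha)$ to $v_{y'}(\alpha)$. This proves the last statement.
\end{proof}

The \emph{height} along a non-singular path is the number of ascending steps so far, minus the number of descending ones. Call a pair $(x,v)$ \emph{critical} if $v=\kappa_{xy}$ for some singular edge $xy$. By Lemma~\ref{ker}(ii) this is equivalent to
\begin{equation}\label{crit}
L_\alpha(x,v(\alpha))\,v=0\quad\text{identically in }\gamma,
\end{equation}
and it implies $h_\alpha(x,v(\alpha))=h_\beta(x,v(\beta))=0$. Therefore \emph{every non-singular step from a critical pair descends}.

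Now let $u$ be a solution whose singular edges form a wall $W$, and fix a side. Start with the kernel of one singular edge, taken at its end in this side. By Lemma~\ref{ker}(i), as we follow the wall it is transported to the kernel of each singular edge in turn. In particular it returns to itself round a closed wall, so it extends to a single-valued section on the whole side. Going round the two non-singular edges of a quadrilateral of the wall, we first descend and then ascend, because both ends are critical. Together with Lemma~\ref{asc} this shows that the height is a single-valued function $H_\pm$ on $\Omega_\pm$ which vanishes at all ends of singular edges. Put
\[
H=H_-\ \text{ on }\Omega_-,\qquad H=1-H_+\ \text{ on }\Omega_+ .
\]
On a quadrilateral of the wall the values of $H$, starting at the pivot and ending at the opposite vertex, are $1,0,0,-1$ or $0,1,1,2$. So on every quadrilateral of $\bZ^2$ the two diagonal sums of $H$ are equal. Hence
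\begin{equation}\label{FG}
H(n,m)=F(n)+G(m),\qquad |F(n+1)-F(n)|=|G(m+1)-G(m)|=1,
\end{equation}
for some $F,G:\bZ\to\bZ$. On any column or row containing a quadrilateral of the wall, the increment of $H$ is determined by $W$ alone.

\subsection{The straight wall}

The basic example is the staircase barrier of \cite{atk,aj}. We need it through an arbitrary singular edge.

\begin{lemma}\label{straight}
For every singular edge $xy$ with label $\alpha$ there is a solution $U(a,b)$ on $\bZ^2$, with $U(0,0)=x$ and $U(1,0)=y$, whose singular edges are exactly those joining $a+b=0$ to $a+b=1$. Its height function is $H=a+b$.
\end{lemma}

\begin{proof}
Repeated use of Lemma~\ref{ker}(ii) gives values on $a+b\in\{0,1\}$ such that the equation on each quadrilateral of the wall holds independently of its fourth vertex. Suppose that $U$ has been constructed without singular edges on the triangle $a+b\le0$, $a,b\ge-j$; for $j=0$ this is one vertex. Adjoin the column $a=-j-1$ by Lemma~\ref{col}, using a free value at $(-j-1,j)$. For a generic choice the edge from this vertex to $(-j-1,j+1)$ is non-singular too. Adjoin the row $b=-j-1$ in the same way. This gives the next triangle, so induction fills $a+b\le0$. The other side is treated symmetrically. Every row and column meets the wall, which gives $H=a+b$.
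\end{proof}

\subsection{A bound on the height}

The next lemma is the global obstruction which takes the place of the third condition of \cite{atk}.

\begin{lemma}\label{bound}
The height along a non-singular path starting from a critical pair is never positive.
\end{lemma}

\begin{proof}
The first step to positive height would be an ascent from height zero. It is therefore enough to prove the following: if the height is never positive and is zero at the end of the path, then the final pair is critical. We use induction on the length and, for fixed length, downward induction on the sum of the heights. Length zero is trivial. Write $(x_i,v_i)$ for the pairs along the path.

If the height vanishes at an intermediate vertex, apply the hypothesis to the two pieces. Otherwise let $x_j$ have least height, so that the step into $x_j$ descends and the next step ascends. If these steps have the same label, say $\alpha$, then $x_{j-1}=v_j(\alpha)=x_{j+1}$, and by \eqref{det} they can both be deleted. So suppose that their labels are $\alpha$ and $\beta$, in this order. Put $y=v_{j-1}(\beta)$. Since $x_{j+1}=v_j(\beta)=L_\alpha(x_{j-1},x_j;\beta)\,y$, we have
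\begin{equation}\label{flip}
\cP_{\alpha,\beta}(x_{j-1},x_j,y,x_{j+1})=0.
\end{equation}
If the length is two, then $x_0y$ is singular and $v_0=\kappa_{x_0y}$. By Lemma~\ref{loc} the quadrilateral \eqref{flip} has pivot $y$, and Lemma~\ref{ker}(i) gives $v_2=\kappa_{x_2y}$, as required.

If the length exceeds two, then $x_j$ has height at most $-2$. Suppose first that the edge $x_{j-1}y$ is non-singular. Then the quadrilateral \eqref{flip} is non-singular, and we may replace $x_j$ by $y$. This raises one height by two and leaves the final pair unchanged, so the induction hypothesis applies.

It remains to remove this supposition. Let $\cN$ be the set of non-singular paths with the given initial pair, the given labels, and the given sequence of ascents and descents. It contains a path obtained from the solution $U$ of Lemma~\ref{straight} through the initial pair: walk in $a+b\le0$ from the origin, increasing the relevant coordinate at each ascent and decreasing it at each descent. For this path the edge $x_{j-1}y$ is non-singular, because it is an edge of $U$ leading upward from $a+b\le-1$.

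Moreover $\cN$ is a connected complex manifold, on which every $v_i$ depends holomorphically for $\gamma$ near $\alpha$ and $\beta$. This follows by adding one step at a time, say with label $\alpha$. At a descent the new value is free in $\bP^1$, and $v_{i+1}$ is represented by $L_\alpha v_i$. At an ascent the new value is $v_i(\alpha)$, and $v_{i+1}$ is represented by $L_\alpha v_i/(\gamma-\alpha)$. In both cases we then remove a proper analytic subset, and the representing vector is non-zero at $\alpha$ and $\beta$. Hence $x_{j-1}y$ is non-singular on a dense subset of $\cN$. There the final pair satisfies \eqref{crit}, and by continuity it does so on all of $\cN$.
\end{proof}

\subsection{The wall configuration condition}

These results combine to give a complete criterion.

\begin{theorem}\label{T1}
A wall $W$ is admissible if and only if there are functions $F,G:\bZ\to\bZ$ with steps $\pm1$ such that $W$ is the set of \emph{all} edges joining a vertex with $F(n)+G(m)=0$ to a vertex with $F(n)+G(m)=1$.
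\end{theorem}

\begin{proof}
Suppose $W$ is admissible, and take $H=F+G$ from \eqref{FG}. By Lemma~\ref{bound}, $H\le0$ on $\Omega_-$ and $H\ge1$ on $\Omega_+$. So the edges between the levels $0$ and $1$ are exactly the edges between the two sides, which are those of $W$. Conversely, given $F$ and $G$, the function
\begin{equation}\label{fold}
u(n,m)=U\big(F(n),G(m)\big)
\end{equation}
solves \eqref{eq} by the symmetries \eqref{sym}, and it has exactly the required singular edges.
\end{proof}

Admissible walls are thus folded copies of the straight wall. For a closed wall the test is finite. Let $R$ be the smallest rectangle containing the quadrilaterals of the wall. These quadrilaterals prescribe the increments of $F$ and $G$ throughout $R$. The prescriptions must agree, and they must produce no further edges between the levels $0$ and $1$ in $R$. Beyond $R$ the functions can be continued so as to decrease away from it.

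The last requirement is a real restriction. Put $\phi(n)=\max(2-|n|,\,1-|n-3|)$ and $H=\phi(n)+\phi(m)-1$. The edges between the levels $0$ and $1$ form two walls: the cross centred at $(3,3)$, and a larger wall which does not enclose it. The larger wall satisfies the two geometric conditions of \cite{atk}, with arrows in the direction of increasing $H$, and by \eqref{fold} there is a solution which is singular on it. Nevertheless it is not admissible, because it prescribes $H$ on $[-3,5]^2$ and so forces the cross.

\section{Trivial monodromy and formal consequences}

In this section we allow any finite set of labels such that $g(\alpha)$ and $g(\alpha-\beta)$ are finite and non-zero for all distinct labels $\alpha,\beta$. This covers non-autonomous lattices and quad-graphs. For a non-singular path let $L_j$ be the matrix of the $j$th step, and put $\Phi_j=L_j\cdots L_1$. A closed path of length $\ell$ has \emph{trivial monodromy} if $\Phi_\ell$ is a scalar matrix for all $\gamma$. No assumption is made about what the path encloses.

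\subsection{Development of a path}

Fix a label $\alpha$, and put $t=\gamma-\alpha$ and $\cO=\bC[[t]]$. The $\cO$-lattices $\Lambda\subset\bC((t))^2$, taken up to scalar multiples, are the vertices of a tree $T_\alpha$ \cite[Chapter~II, \S1]{serre}. The neighbours of $[\Lambda]$ are the classes of the lattices containing $\Lambda$ with colength one, and they correspond to the lines in $\Lambda/t\Lambda$. We take $[\cO^2]$ as root. Walks of a given length from the root are chains of lattices. They form a smooth projective variety, a tower of $\bP^1$-bundles with one storey for each step.

To a non-singular path attach the lattices $\Lambda_j=\Phi_j^{-1}\cO^2$. If the $j$th label is not $\alpha$ then $\Lambda_j=\Lambda_{j-1}$. If it is $\alpha$, then \eqref{det} and \eqref{rank} give
\begin{equation}\label{step}
\Lambda_j=\Phi_{j-1}^{-1}\big(\cO^2+\bC\,t^{-1}x_j\big).
\end{equation}
So the path gives a walk in $T_\alpha$, and \emph{the choices of $x_j\in\bP^1$ correspond bijectively to the neighbours of $[\Lambda_{j-1}]$}. Two consecutive $\alpha$-steps reverse each other in the tree exactly when $x_{j+1}=x_{j-1}$.

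For a word $\omega$ of $\ell$ labels, let $\cN_\omega\subset(\bP^1)^{\ell+1}$ be the Zariski open set of non-singular paths. Let $B_\omega$ be the product of $\bP^1$ with the varieties of walks of the appropriate lengths, one for each label. The \emph{development} $\dev:\cN_\omega\to B_\omega$ records $x_0$ and these walks.

\begin{lemma}\label{dev}
The development is an isomorphism onto a Zariski open subset of $B_\omega$.
\end{lemma}

\begin{proof}
The map is regular, since it depends only on finitely many Taylor coefficients of the $L_j$. It is injective, since \eqref{step} recovers $x_1,x_2,\dots$ in turn. Both varieties are smooth and irreducible of dimension $\ell+1$, and an injective morphism between such varieties over $\bC$ is an open embedding.
\end{proof}

\subsection{Pairings and fillings}

Let $\omega$ have length $2K$, with each label $\alpha$ occurring $2\nu_\alpha$ times, and write it round the boundary of a disc. A \emph{pairing} $\pi$ joins its letters in pairs with equal labels, in such a way that no two pairs with the same label interlace. There are $\prod_\alpha C_{\nu_\alpha}$ pairings, where $C_\nu=\binom{2\nu}{\nu}/(\nu+1)$ is the Catalan number.

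Join the paired letters by simple arcs in general position, keeping arcs with the same label disjoint. Straight chords will do. The dual complex has a vertex for each region and a quadrilateral for each crossing. It is a simply connected quad-graph $D$, possibly with edges lying on no quadrilateral. Its boundary path has word $\omega$, and its characteristics are the arcs. We call $D$ a \emph{filling} with pairing $\pi$. For example, a region of $\bZ^2$ bounded by a simple closed path is a filling. Adding the arcs one at a time shows that
\begin{equation}\label{euler}
\#\text{vertices}-\#\text{quadrilaterals}=K+1 .
\end{equation}
A \emph{formal consequence} of the equation on $D$ is a polynomial relation between boundary values which holds for every non-singular solution on $D$.

The arcs with label $\alpha$ alone cut the disc into pieces. These are the vertices of a tree with $\nu_\alpha$ edges, in which the boundary circle makes a closed walk. Let $Z_\pi\subset B_\omega$ be the set of points whose walk in $T_\alpha$, for each $\alpha$, is the image of this closed walk under a map of trees taking edges to edges. It is a tower of $\bP^1$-bundles, and hence is closed and irreducible of dimension $K+1$. The $Z_\pi$ are the products of the components described in \cite[Section~1]{fkk}. Put $X_\pi=\dev^{-1}(Z_\pi)$.

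Membership of $X_\pi$ can be made explicit. It means that $[\Lambda_{i-1}]=[\Lambda_j]$ for every pair $i<j$ of $\pi$, in the tree of its label $\alpha$. Suppose $\alpha$ occurs $2s$ times in the positions $i,\dots,j$. The determinant of $L_j\cdots L_i$ then has order $2s$ at $\alpha$, so the condition is
\begin{equation}\label{cong}
L_j\cdots L_i\equiv0\pmod{(\gamma-\alpha)^s}.
\end{equation}

\begin{proposition}\label{dense}
Let $D$ be a filling with pairing $\pi$. The non-singular solutions on $D$ form a non-empty irreducible variety $S(D)$ of dimension $K+1$, and their boundary values are dense in $X_\pi$.
\end{proposition}

\begin{proof}
For existence we map to a cube, as in \cite{av}. There is a non-singular solution on the unit cube with one direction for each label. It is built by successive B\"acklund transformations with generic initial values, the new edges being non-singular as in Lemma~\ref{col}. Map each vertex of $D$ to this cube by counting modulo two, for each label, the arcs which separate it from the initial vertex. The pull-back is an element of $S(D)$.

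Take any element of $S(D)$, and develop the paths in $D$ from the initial vertex. By Lemma~\ref{zc} the endpoint in $T_\alpha$ depends only on the final vertex of the path. It is unchanged across edges with other labels, so it depends only on the piece of the disc, cut along the $\alpha$-arcs, in which that vertex lies. Thus the boundary values belong to $X_\pi$. Every piece meets the boundary, so the boundary values determine the development of every path. By Lemma~\ref{dev} they determine the solution.

We have an injective morphism $S(D)\to X_\pi$. By Lemma~\ref{dev}, $X_\pi$ is a non-empty open subset of $Z_\pi$, so it is irreducible of dimension $K+1$. There is one equation for each quadrilateral, so by \eqref{euler} every component of $S(D)$ has dimension at least $K+1$. Each component therefore has dimension exactly $K+1$, and its image contains a dense Zariski open subset of $X_\pi$. By injectivity there is only one component.
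\end{proof}

\subsection{Characterisation of trivial monodromy}

\begin{theorem}\label{T2}
Consider a non-singular closed path with word $\omega$.
\begin{enumerate}\itemsep=0pt
\item[(i)] For a filling $D$ with pairing $\pi$ the following are equivalent: the path satisfies all formal consequences of the equation on $D$; it is a limit of boundary values of non-singular solutions on $D$; it satisfies \eqref{cong} for every pair of $\pi$.
\item[(ii)] The path has trivial monodromy if and only if these conditions hold for at least one filling. This happens if and only if $\Phi_{2K}\equiv0\pmod{(\gamma-\alpha)^{\nu_\alpha}}$ for every label $\alpha$.
\item[(iii)] The non-singular closed paths with word $\omega$ and trivial monodromy form a variety with exactly $\prod_\alpha C_{\nu_\alpha}$ irreducible components $X_\pi$, each of dimension $K+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The boundary values of $S(D)$ form a constructible set, so its Zariski closure equals its ordinary closure. By Proposition~\ref{dense} this closure meets $\cN_\omega$ in $X_\pi$. This is (i).

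If the monodromy is trivial then $[\Lambda_{2K}]=[\Lambda_0]$ in every tree, which is the congruence in (ii). A closed walk of positive length in a tree contains a step followed immediately by its reverse. Pair these two steps, delete them, and repeat. Doing this for each label gives a pairing $\pi$ such that the path lies in $X_\pi$. Conversely, the boundary of a non-singular solution has trivial monodromy by Lemma~\ref{zc}. By density every element of $X_\pi$ is closed and has trivial monodromy. This proves (ii).

For (iii) it remains to see that the $X_\pi$ are distinct. At a general point of $Z_\pi$ the maps of trees are injective. Two steps are then paired exactly when they use the same edge of $T_\alpha$, so the point determines $\pi$.
\end{proof}

The monodromy therefore detects the formal consequences on some quad-graph, but it does not say which. When the other pairings can be excluded we obtain the first conjecture of \cite{atk}, whatever the singularities inside the boundary.

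\begin{corollary}\label{cor}
Let a solution on a filling $D$ have a non-singular boundary with trivial monodromy. Then it satisfies all formal consequences on that boundary in each of the following cases:
\begin{enumerate}\itemsep=0pt
\item[(i)] the characteristics of $D$ carry distinct labels;
\item[(ii)] $D$ is a rectangle in $\bZ^2$, with $u(n-1,m)\ne u(n+1,m)$ along its bottom side and $u(n,m-1)\ne u(n,m+1)$ along its left side.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i) there is only one pairing. In case (ii) start from a corner. The bottom side develops into a walk in $T_\alpha$ without reversals, which is a geodesic. The top side closes the walk in the same number of steps, so it retraces this geodesic. The same holds for the vertical sides, and so the path lies in $X_\pi$ for the pairing of $D$.
\end{proof}

\section{Smooth deformation of closed walls}

We return to equation \eqref{eq} on $\bZ^2$, and now include the values inside the singularity. Call a solution \emph{smoothable} if it is a pointwise limit of non-singular solutions. On any rectangle $R$ it then lies in the closure $\overline{S(R)}$. By the curve selection lemma it is then also the limit on $R$ of a holomorphic family of non-singular solutions, so this agrees with the smooth limits considered in \cite{atk}.

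If all singular edges are interior to $R$, then membership of $\overline{S(R)}$ is sufficient for smoothability. Indeed, extend the approximating solutions by Lemma~\ref{col}, one row or column at a time, taking each free value from $u$. This gives approximation on every larger rectangle, and a diagonal argument completes the proof.

\subsection{A criterion for smoothability}

\begin{lemma}\label{Usm}
On every rectangle the solutions \eqref{fold} are limits of non-singular solutions.
\end{lemma}

\begin{proof}
Folding preserves non-singular solutions, so it suffices to treat $U$ on a rectangle $R$. Take initial data on the left and top sides, and solve successively for the lower right vertex of each quadrilateral. No quadrilateral of $U$ has both its left and its top edge singular. By Lemma~\ref{loc}(i) the procedure recovers $U$, and it is continuous for data near those of $U$. The same procedure shows that $S(R)$ injects into the space of data. The two have equal dimension by Proposition~\ref{dense}, so the data of non-singular solutions are dense.
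\end{proof}

Let the singular edges of $u$ form a closed wall $W$, and let $R$ be the smallest rectangle containing its quadrilaterals. The parts of the two sides which lie in $R$ are connected. Fix a horizontal edge $oo^*$ of $W$ with $o$ outside. Develop the paths in $\Omega_-\cap R$ from $o$, and those in $\Omega_+$ from $o^*$. We say that $u$ is \emph{split} if, for each side, the endpoint in $T_\alpha$ depends only on the coordinate $n$ of the final vertex of the path, and the endpoint in $T_\beta$ depends only on its coordinate $m$. Each side then has a walk $(p_n)$ in $T_\alpha$ and a walk $(q_m)$ in $T_\beta$.

Ascents can be seen in the trees. An initial section $\kappa$ is a line in $\bC((t))^2$, and it distinguishes one neighbour $[\Lambda+t^{-1}(\Lambda\cap\kappa)]$ of each vertex $[\Lambda]$. By \eqref{step}, a step ascends exactly when its development moves to the distinguished neighbour.

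\begin{theorem}\label{T3}
A solution whose singular edges form a closed wall is smoothable if and only if it is split.
\end{theorem}

\begin{proof}
For a non-singular solution the endpoints depend only on $n$ and on $m$ respectively, by the proof of Proposition~\ref{dense}. For each pair of non-singular paths this is a closed condition. So every element of $\overline{S(R)}$ with singular set $W$ is split.

Conversely let $u$ be split, and let $R$ have $N$ columns and $M$ rows of quadrilaterals. Consider the split solutions on $R$ with singular set $W$ which agree with $u$ at $o$ and $o^*$. They all have the same initial sections, and by Section~\ref{sheight} they have the same height function $H$ on $R$. Their four walks therefore belong to one variety $Z$, defined as follows. The walks pass through the root at the coordinates of $o$ and $o^*$ respectively. Their steps, directed away from there, ascend or descend as prescribed by $H$ for the outside and by $1-H$ for the inside. By Lemma~\ref{dev} such a solution is determined by its point of $Z$, and depends continuously on it.

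An ascent involves no choice, and the possible descents form an affine line. Hence $Z$ is irreducible, with dimension equal to the number of descents. The column containing $oo^*$ is an ascent as seen from either side. Every other column or row is directed in the same way from $o$ and from $o^*$, so it is a descent for at most one side. Thus
\begin{equation}\label{dimZ}
\dim Z\le N+M-1 .
\end{equation}

Let $A$ be the set of elements of $\overline{S(R)}$ which agree with $u$ at $o$ and $o^*$ and have no singular edges outside $W$. It is not empty. Indeed, normalise $F$ and $G$ to vanish at $o$, and choose $U$ through the edge $oo^*$; then \eqref{fold} belongs to $A$ by Lemma~\ref{Usm}. The variety $\overline{S(R)}$ is irreducible of dimension $N+M+1$, and $A$ is defined by two equations in an open subset of it. So $\dim A\ge N+M-1$.

Every element of $A$ is singular on $oo^*$. By Lemma~\ref{loc}(ii) it is then singular on all of $W$, and by the first paragraph it is split. We obtain an injective morphism $A\to Z$, whose image is dense by \eqref{dimZ}. Choose elements of $A$ whose images tend to the point of $Z$ belonging to $u$. These elements tend to $u$, so $u\in\overline{S(R)}$.
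\end{proof}

\subsection{Diamonds and counter-examples}

A \emph{diamond} is the wall formed by the edges leaving a set $\{|n-n_0|+|m-m_0|<r\}$, where $r\ge1$ is an integer. For $r=1$ it is the cross. The two conjectures of \cite{atk} can now be decided for every closed wall.

\begin{theorem}\label{T4}
Let $W$ be an admissible closed wall.
\begin{enumerate}\itemsep=0pt
\item[(i)] If $W$ is a diamond, then every solution with singular set $W$ and trivial monodromy is smoothable. In particular it satisfies all formal consequences of the equation.
\item[(ii)] If $W$ is not a diamond, then there is a solution with singular set $W$ which has trivial monodromy on every non-singular closed path, but violates a formal consequence on the external boundary of its singular region. In particular it is not smoothable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Centre the diamond at the origin, so that $R=[-r,r]^2$ and $H=r-|n|-|m|$ on $R$. The inside is simply connected and the monodromy outside is trivial. So on each side the endpoint in $T_\alpha$ is a function $p(n,m)$ of the final vertex, and it is constant along non-singular vertical edges.

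The inside meets each vertical line in a single segment, so there $p$ depends only on $n$. The outside contains the lines $n=\pm r$, and it meets each other vertical line of $R$ in two segments, which reach the top and the bottom of $R$. Along both the top and the bottom, every step from $n=\pm r$ towards $n=0$ ascends, and so moves to the distinguished neighbour. Since $p(\pm r,r)=p(\pm r,-r)$, it follows that $p(n,r)=p(n,-r)$ for all $n$. The same argument applies to $T_\beta$. The solution is split, and Theorem~\ref{T3} applies.

(ii) Take $H=F+G$ as in Theorem~\ref{T1}, positive inside the wall. If neither $F$ nor $G$ had a local minimum in the interior of its range in $R$, then $H$ would have the form $r-|n-n_0|-|m-m_0|$ on $R$, and $W$ would be a diamond. By symmetry we may therefore assume that $F(n_*\pm1)=F(n_*)+1$ for some interior $n_*$. The adjacent columns contain edges of $W$, so $H(n_*,m)=0$ for some $m$. For large $m$ we have $H(n_*,m)=H(n_*+1,m)-1<0$. Let $m_*$ be the largest $m$ with $H(n_*,m)\ge0$, and put $c=(n_*,m_*+1)$.

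Let $u$ be the solution \eqref{fold}. It is smoothable, and $u(n_*-1,m)=u(n_*+1,m)$ for all $m$. The two quadrilaterals immediately below $c$ have pivots $(n_*\pm1,m_*)$, so their equations hold for any value at $c$. On the lines $n=n_*\pm1$ we have $H\le0$ for $m>m_*$, so the vertical edges there are non-singular. Change the value at $c$ generically, and continue it up the line $n=n_*$ by Lemma~\ref{col}. By \eqref{sym} the equations on the left and on the right of this line coincide. The result is a solution $u'$ with the same singular set $W$.

Let $D$ be the union of the singular quadrilaterals and everything they enclose. Its boundary is a non-singular simple closed path. The only vertex of $D$ at which $u'$ differs from $u$ is $c$. The boundary passes horizontally through $c$, between two vertices with equal values, and by \eqref{det} the product of the two corresponding matrices is scalar. Hence $u'$ has the same monodromy on $\partial D$ as $u$, which is trivial. This path generates the fundamental group of the outside, and the inside is simply connected. So every non-singular closed path has trivial monodromy.

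Finally, develop $\partial D$ from a vertex other than $c$. The characteristic of $D$ which ends on the edge to the right of $c$ has its other end on an edge whose left vertex is some $c'$ directly below $c$. By Theorem~\ref{T2}(i), the formal consequences on $D$ require $c$ and $c'$ to develop to the same vertex of $T_\alpha$. They do so for $u$. Passing to $u'$ moves the image of $c$, by \eqref{step}, and leaves that of $c'$ fixed. So $u'$ violates a formal consequence.
\end{proof}

An explicit example is given by $H=2-\big||n|-1\big|-|m|$. On $R=[-3,3]\times[-2,2]$ its values are
\[
\begin{array}{rrrrrrr}
-2&-1&0&\boxed{-1}&0&-1&-2\\
-1&0&\mathbf1&0&\mathbf1&0&-1\\
0&\mathbf1&\mathbf2&\mathbf1&\mathbf2&\mathbf1&0\\
-1&0&\mathbf1&0&\mathbf1&0&-1\\
-2&-1&0&-1&0&-1&-2
\end{array}
\]
The wall consists of the edges leaving the nine bold vertices, and $c$ is the boxed vertex. The value at $c$ is free and has no effect on the monodromy, whereas the formal consequences determine it from the other boundary values. This is a counter-example to both conjectures for each equation in Table~\ref{tab}.

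\subsection{Remark on other configurations}

Theorems~\ref{T1}, \ref{T3} and~\ref{T4} concern a single wall. We do not classify configurations with several walls, or with three or four singular edges on a quadrilateral. The same tools do show that, under the inequalities of Corollary~\ref{cor}(ii), any smoothable singularity is outlined by diamonds.

\begin{proposition}
Let $u\in\overline{S(R)}$ have a non-singular boundary satisfying the inequalities of Corollary~\ref{cor}(ii). Let $O$ be the set of vertices joined to $\partial R$ by non-singular paths. Then every singular edge with one end in $O$ has its other end in a set $\{|n-n_0|+|m-m_0|<r\}\subset R$ which is disjoint from $O$.
\end{proposition}

\begin{proof}
Let the edge be $oo^*$, say horizontal, with $o\in O$, and let $\kappa$ be its kernel at $o$. Develop the non-singular paths from $o$. As in the first paragraph of the proof of Theorem~\ref{T3}, they give walks $(p_n)$ and $(q_m)$, and by hypothesis these have no reversals. Let $F(n)$ and $G(m)$ be the heights along these walks with respect to $\kappa$, measured from $o$. A local minimum would be a reversal, since each vertex has only one distinguished neighbour. Hence $H=F+G$ has the form $r-|n-n_0|-|m-m_0|$ on $R$.

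By Lemma~\ref{bound}, $H\le0$ on $O$, and in particular on $\partial R$. For the approximating non-singular solutions, the first step of $(p_n)$ towards $o^*$ is given by \eqref{step} with their value at $o^*$. In the limit this value is $u(o^*)=\kappa(\alpha)$, so the step ascends and $H(o^*)=1$. The required set is $\{H\ge1\}$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{abs1}
Adler V.E., Bobenko A.I., Suris Yu.B., Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.

\bibitem{abs2}
Adler V.E., Bobenko A.I., Suris Yu.B., Discrete nonlinear hyperbolic equations: classification of integrable cases, \emph{Funct. Anal. Appl.} \textbf{43} (2009), 3--17, arXiv:0705.1663.

\bibitem{av}
Adler V.E., Veselov A.P., Cauchy problem for integrable discrete equations on quad-graphs, \emph{Acta Appl. Math.} \textbf{84} (2004), 237--262; revised version, arXiv:math-ph/0211054.

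\bibitem{atk}
Atkinson J., Singularities of type-Q ABS equations, \emph{SIGMA} \textbf{7} (2011), 073, 14~pages, arXiv:1102.2675.

\bibitem{aj}
Atkinson J., Joshi N., Singular-boundary reductions of type-Q ABS equations, \emph{Int. Math. Res. Not.} \textbf{2013} (2013), 1451--1481, arXiv:1108.4502.

\bibitem{bs}
Bobenko A.I., Suris Yu.B., Integrable systems on quad-graphs, \emph{Int. Math. Res. Not.} \textbf{2002} (2002), 573--611.

\bibitem{nij}
Nijhoff F.W., Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} \textbf{297} (2002), 49--58.

\bibitem{serre}
Serre J.-P., \emph{Trees}, Springer-Verlag, Berlin, 1980.

\bibitem{fkk}
Fontaine B., Kamnitzer J., Kuperberg G., Buildings, spiders, and geometric Satake, \emph{Compos. Math.} \textbf{149} (2013), 1871--1912, arXiv:1103.3519.

\bibitem{um}
Um D., Willox R., Grammaticos B., Ramani A., On the singularity structure of the discrete KdV equation, \emph{J.~Phys.~A: Math. Theor.} \textbf{53} (2020), 114001, arXiv:1911.09820.

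\end{thebibliography}
\end{document}
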